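\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}

\title{Small Scale CLTs for the Nodal Length of\\ Non-Gaussian Monochromatic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nodal length, in a ball of radius $r_\lambda$, of a pullback monochromatic random wave of frequency $\lambda$ on a closed surface. Dierickx, Nourdin, Peccati and Rossi proved a Central Limit Theorem for Gaussian coefficients, on surfaces without conjugate points, when $r_\lambda=o((\log\lambda)^{1/25})$. We prove it in the whole small scale range $1\ll r_\lambda\ll\lambda$, at every non-self-focal point, for every eigenbasis, and for a class of coefficient laws containing all bounded densities with eight moments. The variance is asymptotic to Berry's term $r_\lambda^2\log r_\lambda/256$, whatever the law, plus the variance of an explicit quadratic form, which cannot always be dropped. For laws with atoms, such as random signs, we prove the CLT under a sup-norm bound on the eigenfunctions. On surfaces without conjugate points this covers $r_\lambda\le(\log\lambda)^\alpha$ for all $\alpha<9/8$.
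\end{abstract}

\section{Introduction}

Let $(\M,g)$ be a smooth closed Riemannian surface, and form a {\bf monochromatic random wave} by summing the Laplace eigenfunctions with frequency in $[\lambda,\lambda+1]$ against i.i.d.\ coefficients. This paper concerns the fluctuations of its {\bf nodal length} in a ball of radius $r_\lambda/\lambda\to0$. Dierickx, Nourdin, Peccati and Rossi \cite{DNPR} obtained a Central Limit Theorem (CLT) under three hypotheses: the coefficients are Gaussian, $\M$ has no conjugate points, and $r_\lambda$ is at most about $(\log\lambda)^{1/25}$.

Theorem \ref{t:main} below relaxes all three. It holds for all $r_\lambda\to\infty$ with $r_\lambda=o(\lambda)$, at all non-self-focal points, and for non-Gaussian coefficients. A non-Gaussian wave has no Wiener chaos expansion. Its law also depends on the individual eigenfunctions, for which no power saving over the general sup-norm bound is available.

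The proof has three ingredients: (i) estimates on sums of powers of individual eigenfunctions, deduced from Sogge's $L^6$ bound and from a {\bf trace norm version of the local Weyl law}; (ii) a smoothing of the Kac--Rice integrand at a scale that {\bf varies from point to point} with the local concentration of the eigenfunctions; (iii) a {\bf Hoeffding decomposition}, which reduces the smoothed length to a quartic polynomial. We do not couple the wave with Berry's model.

In the plane, the logarithmic variance was found by Berry \cite{Be} and proved, with a CLT, in \cite{NPR}. Shrinking spherical caps are treated in \cite{To}. On general surfaces, Canzani and Hanin \cite{CH20} proved a law of large numbers for $r_\lambda=o(\lambda)$, and \cite{DNPR} asks about the fluctuations in that range. Stecconi and Todino \cite{ST25,ST26} analysed the second chaos on general manifolds, and bounded the variance of the total length by $O(\lambda/\log\lambda)$ in the absence of conjugate points. Other observables of pullback waves are studied in \cite{GPS}. All these results are Gaussian. For other laws, the mean nodal volume is computed in \cite{APP,KSW}. In dimension one there are variance asymptotics \cite{BCP,DNN}, whose leading constant depends on the fourth moment, and a CLT for Weyl polynomials \cite{AN}.

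Limits are taken as $\lambda\to\infty$, and $\lambda$ is always large. The constants $c,C>0$ do not depend on $\lambda$. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or array, and $\|Y\|_2=(\E|Y|^2)^{1/2}$.

\subsection{Setting and main results}

Fix any real orthonormal basis $\{f_j\}$ of $L^2(\M)$ with $\Delta_gf_j=-\lambda_j^2f_j$. Let $W=\{j:\lambda_j\in[\lambda,\lambda+1]\}$. Sums run over $W$ unless stated otherwise. Let $a_j$ be independent copies of a real random variable $a$, with characteristic function $\chi$. We always assume
\[
\E a=0,\qquad \E a^2=1,\qquad \E a^8<\infty .
\]
The main theorem also uses the classical condition for the local limit theorem:
\begin{equation}\label{H}
\chi\in L^p(\R)\quad\text{for some }p<\infty.\tag{H}
\end{equation}
Every law with a bounded density satisfies \eqref{H} with $p=2$.

Fix $x_0\in\M$ and identify $T_{x_0}\M$ isometrically with $\R^2$. Write $r=r_\lambda$, and let $B=B_r$ be the closed disc of radius $r$ about the origin. The {\bf pullback wave} and its nodal length are
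\[
\phi=\sum_ja_j\psi_j,\qquad \psi_j(x)=\sqrt{2\pi/\lambda}\;f_j\big(\exp_{x_0}(x/\lambda)\big),\qquad L=\mathcal H^1(\phi^{-1}(0)\cap B).
\]
For Gaussian $a$, this $L$ is the variable $L(\phi^{x_0}_\lambda;r_\lambda)$ of \cite{DNPR}.

\begin{defn}
The point $x_0$ is {\bf non-self-focal} if the unit vectors $\xi$ such that $\exp_{x_0}(t\xi)=x_0$ for some $t>0$ form a null subset of the circle.
\end{defn}

This holds for generic metrics \cite{SZ}, and at every point of a surface without conjugate points. The result that we improve is the following.

\begin{theorem}[\bf See \cite{DNPR}]\label{t:old}
Assume that $a$ is Gaussian, that $\M$ has no conjugate points, and that $r\to\infty$ with $r^{25}/(\log r)^4=o(\log\lambda)$. Then $\E L\sim\pi r^2/(2\sqrt2)$, $\Var(L)\sim r^2\log r/256$, and $(L-\E L)/\Var(L)^{1/2}$ converges in law to $\mathcal N(0,1)$.
\end{theorem}

At larger scales the variance has a second term, which we now define. Put
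\[
v_j=(\psi_j,\sqrt2\,\nabla\psi_j),\qquad X=\sum_ja_jv_j,\qquad K(x,y)=\sum_jv_j(x)v_j(y)^{\top},\qquad\Sigma(x)=K(x,x).
\]
We shall see that $\Sigma\to I$ uniformly on $B$. With $\mathfrak g_\Sigma$ the density of $\mathcal N(0,\Sigma)$ on $\R^3$, set
\[
\Psi_\Sigma(z)=\frac1{\sqrt2}\int_{\R^2}|y|\,\mathfrak g_\Sigma\big((0,y)-z\big)\,dy,\qquad \Gamma_k(x)=\nabla^k\Psi_{\Sigma(x)}(0).
\]
Thus $\Gamma_k(x)$ is a symmetric $k$-linear form, which vanishes for odd $k$. Finally, let
\[
q_{ij}=\frac12\int_B\Gamma_2(v_i,v_j)\,dx,\qquad Q_2=\sum_{i,j}q_{ij}(a_ia_j-\delta_{ij}),
\]
\[
V_\lambda=\Var(Q_2)=2\sum_{i\ne j}q_{ij}^2+\Var(a^2)\sum_jq_{jj}^2,\qquad \sigma_\lambda^2=\frac{r^2\log r}{256}+V_\lambda .
\]

\begin{theorem}[\bf CLT at all small scales]\label{t:main}
Let $x_0$ be non-self-focal, assume \eqref{H}, and let $r\to\infty$ with $r=o(\lambda)$.
\begin{enumerate}
\item[\rm(1)] One has
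\[
\E L\sim\frac{\pi r^2}{2\sqrt2},\qquad \Var(L)\sim\sigma_\lambda^2,\qquad \frac{L-\E L}{\Var(L)^{1/2}}\xrightarrow{law}\mathcal N(0,1).
\]
\item[\rm(2)] One has $V_\lambda=O(r^2+\delta_\lambda^2r^3)$, where $\delta_\lambda=\sup_B|\Sigma-I|+(r/\lambda)^2\to0$. If $\M$ has no conjugate points, then
\[
\Var(L)\sim\frac{r^2\log r}{256}\qquad\text{whenever}\qquad \frac r{\log r}=o\big((\log\lambda)^2\big).
\]
\item[\rm(3)] If $\M$ has no conjugate points, the curvature at $x_0$ is nonzero, and $r\sqrt{\log\lambda}/\lambda\to\infty$, then $V_\lambda\asymp r^7/\lambda^4$. So the variance formula of Theorem \ref{t:old} does not extend to all $r=o(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) The Gaussian case of (1) answers the question raised in \cite[\S1.1]{DNPR} at all non-self-focal points. Some geometric hypothesis is needed, since on a small round sphere $W$ is empty for arbitrarily large $\lambda$.

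(b) The constant $1/256$ depends neither on the law nor on the basis, in contrast with \cite{BCP,DNN}.

(c) The effect in (3) arises because $L$ is measured, as in \cite{DNPR}, in the flat metric of $T_{x_0}\M$. We do not locate the scale, between those in (2) and (3), at which $V_\lambda$ starts to matter. It depends on the true size of the remainder in the local Weyl law.
\end{remark}

\subsection{The case of arbitrary coefficients}

Condition \eqref{H} excludes atoms. It can be exchanged for a bound on the eigenfunctions.

\begin{theorem}[\bf Random signs and other laws]\label{t:signs}
Let $x_0$ be non-self-focal, let $a$ have moments of all orders, and let $r\to\infty$ with $r=o(\lambda)$. Assume that
\begin{equation}\label{e:sup}
\max_{j\in W}\|f_j\|_\infty=O(\lambda^{1/2}r^{-\eta})\quad\text{for some }\eta>4/9 .
\end{equation}
Then there are numbers $m_\lambda\sim\pi r^2/(2\sqrt2)$ such that $(L-m_\lambda)/\sigma_\lambda\xrightarrow{law}\mathcal N(0,1)$.
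\end{theorem}

\begin{remark}
(a) Without conjugate points, $\|f_j\|^2_\infty=O(\lambda/\log\lambda)$ (see \cite{Ke}). Then \eqref{e:sup} holds for $r\le(\log\lambda)^\alpha$ with $\alpha<9/8$, and $\sigma_\lambda^2\sim r^2\log r/256$ in this range. For Hecke bases of compact arithmetic surfaces, the bound $O(\lambda^{5/12+\varepsilon})$ of \cite{IS} allows $r\le\lambda^\alpha$ with $\alpha<3/16$. If $\|f_j\|_\infty=O(\lambda^\alpha)$ with $\alpha<1/18$, as for the trigonometric basis of a flat torus, every $r=o(\lambda)$ is allowed.

(b) We have not been able to remove \eqref{H} and \eqref{e:sup} simultaneously. Theorem \ref{t:signs} makes no claim about the moments of $L$.
\end{remark}

\subsection{Plan}

Section \ref{s:est} states the analytic estimates. Theorem \ref{t:main} is deduced from them in \S\ref{s:main}, and they are proved in \S\ref{s:tech}. Theorem \ref{t:signs} is proved in \S\ref{s:signs}.

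\section{Some estimates}\label{s:est}

From now on $x_0$ is non-self-focal, $r\to\infty$ and $r=o(\lambda)$. We put $B'=B_{3r}$, and $\iint$ denotes integration over $B\times B$.

\subsection{Eigenfunctions in a shrinking ball}

Let $d(x,y)$ be $\lambda$ times the distance between $\exp_{x_0}(x/\lambda)$ and $\exp_{x_0}(y/\lambda)$. Its square is a quadratic form in $x-y$, whose matrix is smooth in $(x/\lambda,y/\lambda)$ and equals $I$ at the origin. Hence, for $|x|,|y|=O(r)$ and every multi-index $\alpha$,
\begin{equation}\label{e:d}
\partial^\alpha_{x,y}\big(d(x,y)-|x-y|\big)=o(1)\,|x-y|^{1-|\alpha|}.
\end{equation}
With $\theta=(x-y)/|x-y|$ and $e_\theta=(1,i\sqrt2\,\theta)\in\mathbb C^3$, define
\[
K^\circ(x,y)=\one_{|x-y|\ge1}\sqrt{\frac2{\pi|x-y|}}\;\mathrm{Re}\big(e^{i(d(x,y)-\pi/4)}e_\theta\bar e_\theta^{\top}\big).
\]
We also need two quantities that depend on the basis:
\[
A(x,y)=\sum_j|v_j(x)|^2|v_j(y)|^2,\qquad S(x)=\sum_jv_j(x)^{\otimes3}.
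\]

\begin{proposition}\label{p:spec}
\begin{enumerate}
\item[\rm(i)] For all $\alpha,\beta$, uniformly in $x,y\in B'$,
\[
\sum_j\partial^\alpha\psi_j(x)\partial^\beta\psi_j(y)-\partial_x^\alpha\partial_y^\beta J_0(|x-y|)\to0,\qquad \max_{j\in W}|\partial^\alpha\psi_j(x)|\to0.
\]
\item[\rm(ii)] For $b\in\mathbb C^W$, $\ \|\sum b_jv_j\|_{L^2(B')}\le C\sqrt r\,|b|$ and $\|\sum b_jv_j\|_{L^6(B')}\le C|b|$.
\item[\rm(iii)] $\iint|K-K^\circ|^4=o(r^2\log r)$ and $\iint|K-K^\circ|^2=o(r^3)$.
\item[\rm(iv)] $\iint A^2=o(r^2\log r)$.
\item[\rm(v)] $\int_B\sum_j|v_j|^6=O(r)$ and $\int_B|S|^2=o(r\log r)$.
\end{enumerate}
\end{proposition}

Point (i) is essentially due to Canzani--Hanin \cite{CH18} and Sogge--Zelditch \cite{SZ}, and (ii) to Sogge \cite{So88,So16}. We record two consequences. First, $\iint|K|^4=O(r^2\log r)$ by (iii), and $\iint|K|^6=O(r^2)$ by (ii). So Cauchy--Schwarz gives
\begin{equation}\label{e:small}
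\iint\big(|K|^5+A|K|^2+A^2\big)=o(r^2\log r).
\end{equation}
Second, if $H(x)$ is a $k$-linear form, possibly with values in a Hilbert space, then
\begin{equation}\label{e:bessel}
\sum_{j_1,\dots,j_k}\Big|\int_BH(v_{j_1},\dots,v_{j_k})\,dx\Big|^2\le C_k\,r\int_B|H|^2.
\end{equation}
Indeed, apply the dual of the $L^2$ bound in (ii) to the sum over $j_1$, and use $\sum_j|v_j|^2\le C$ for the other sums.

\subsection{Products of characteristic functions}

For $u\in\R^W$ put
\[
\varphi(u)=\prod_j\chi(u_j),\qquad D(u)=\sum_j\big(1-|\chi(u_j)|^2\big),\qquad M(u)=\max_{\#J\le8}\ \prod_{j\notin J}|\chi(u_j)|^{1/2}.
\]
Fix $\kappa_0\in(0,1)$ such that $|\chi(y)-1|\le\frac12$ and $1-|\chi(y)|^2\ge y^2/2$ for $|y|\le\kappa_0$.

\begin{lemma}\label{l:cf}
\begin{enumerate}
\item[\rm(a)] The derivatives of $\varphi$ of order at most $8$, along unit vectors, are bounded by $CM$, and $M\le Ce^{-D/4}$. The function $\sqrt D$ is even and subadditive, and $D(u)\ge|u|^2/2$ if $\max|u_j|\le\kappa_0$.
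\item[\rm(b)] Assume \eqref{H}. Let $w_j\in\R^n$, $n\le6$, satisfy $c_1I\le\sum w_jw_j^\top\le c_1^{-1}I$ and $|w_j|\le\epsilon$, with $\epsilon$ small in terms of $c_1$ and $\chi$. Put $U(t)=(t\cdot w_j)_j$. Then, for $b\in\R^W$ and $0\le R\le1/\epsilon$,
\[
\int_{\R^n}M(U(t)+b)\,dt\le C,\qquad\int_{|t|\ge R}M(U(t))\,dt\le Ce^{-cR^2},
\]
where $c,C$ depend only on $c_1$ and $\chi$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Preparation}\label{ss:prep}

In this subsection \eqref{H} is assumed only where stated. A random variable is called {\bf negligible} if its second moment is $o(r^2\log r)$.

Write points of $\R^3$ as $z=(z_0,z')$ with $z'\in\R^2$. The function $G(z')=|z'|/(\sqrt2(1+|z'|^2)^2)$ is Lipschitz and belongs to $L^1\cap H^{3/2}$, so $\widehat G$ is bounded and integrable. Fix a smooth even $\omega:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put $\mathcal D=(1-\Delta_{t'})^2$ and
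\[
w_T(t)=(2\pi)^{-3}\,\widehat G(t')\,\omega(t_0/T)\,\omega(|t'|/T),\qquad\Phi_T(z)=\int_{\R^3}w_T(t)\,\mathcal De^{it\cdot z}\,dt .
\]
If $\widehat\vartheta=\omega$ and $\vartheta_T(y)=T\vartheta(Ty)$, then
\begin{equation}\label{e:Phi}
\Phi_T(z)=\vartheta_T(z_0)\Big(|z'|/\sqrt2+O\big(T^{-1}(1+|z'|)^4\big)\Big).
\end{equation}
Thus $\Phi_T(X)$ is a smoothing of $\delta_0(\phi)|\nabla\phi|$.

Let $\epsilon(x)$ be the smallest integer power of $2$ with $\epsilon(x)^6\ge r^{-1}+\sum_j|v_j(x)|^6$. By Proposition \ref{p:spec} and Cauchy--Schwarz,
\begin{equation}\label{e:eps}
\max_j|v_j|\le\epsilon,\qquad\sum_j|v_j|^4\le C\epsilon^3,\qquad\sup_B\epsilon\to0,\qquad\int_B\epsilon^6\le Cr.
\end{equation}
Let $\kappa\le\kappa_0/4$ be a small constant, depending only on the law of $a$. Choose $R_0$ so that $|K(x,y)|\le\kappa$ for $|x-y|\ge R_0$. A measurable function $T(x)$ is {\bf admissible} if
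\[
\kappa/\epsilon(x)\le T(x)\le\kappa/\max_j|v_j(x)|.
\]
We set $U(x,t)=(t\cdot v_j(x))_j$ and $\varphi_x(t)=\varphi(U(x,t))=\E e^{it\cdot X(x)}$. For admissible $T$, the entries of $U(x,t)$ are at most $2\kappa$ in modulus on the support of $w_{T(x)}$.

\begin{lemma}\label{l:near}
For distinct $x,y\in B$,
\[
\big|\E[\Phi_T(X(x))\Phi_{T'}(X(y))]\big|\le C/\min(1,|x-y|).
\]
This holds when $T=T(x)$ and $T'=T(y)$ are values of an admissible function. Under \eqref{H} it holds for all $T,T'>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:cf}(a), the left side is at most
\begin{equation}\label{e:two}
C\int_{\R^6}|w_T(t)w_{T'}(s)|\,M\big(U(x,t)+U(y,s)\big)\,dt\,ds .
\end{equation}
Let $\ell=\min(1,|x-y|)$ and $w_j=\big(\psi_j(x),(\psi_j(y)-\psi_j(x))/\ell\big)$. Then
\[
t_0\psi_j(x)+s_0\psi_j(y)=(t_0+s_0,\ell s_0)\cdot w_j .
\]
By Proposition \ref{p:spec}(i), $\max|w_j|\to0$, and $\sum w_jw_j^\top$ is uniformly close to the corresponding matrix for the kernel $J_0$. The eigenvalues of the latter lie in a fixed compact subset of $(0,\infty)$. So for fixed $t',s'$, the integral of $M$ in $(t_0,s_0)$ over the support of the cut-offs is $O(1/\ell)$. This follows from Lemma \ref{l:cf}(a) in the admissible case, and from Lemma \ref{l:cf}(b) under \eqref{H}. It remains to use $\widehat G\in L^1$.
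\end{proof}

Define
\[
p_{ijkl}=\frac1{24}\int_B\Gamma_4(v_i,v_j,v_k,v_l)\,dx,\qquad Q_4=\sum_{i,j,k,l\text{ distinct}}p_{ijkl}\,a_ia_ja_ka_l .
\]

\begin{proposition}[\bf Reduction principle]\label{p:red}
Let $T(\cdot)$ be admissible and $F=\int_B\Phi_{T(x)}(X(x))\,dx$. Then $\E F\sim\pi r^2/(2\sqrt2)$, and $F-\E F-Q_2-Q_4$ is negligible.
\end{proposition}

\begin{proof}
Here $t$ and $s$ range over the supports of $w_{T(x)}$ and $w_{T(y)}$. Derivatives in $t$ and in $s$ each have order at most $4$. The symbol $\lesssim$ allows a factor $C(1+|t|+|s|)^C$.

\smallskip
{\it Step 1: the decomposition.} Define the linear functional
\[
\Lambda_x[H]=\int w_{T(x)}(t)\,\mathcal D(\varphi_xH)(t)\,dt .
\]
By Lemma \ref{l:cf}(a), and since $\Sigma\to I$,
\begin{equation}\label{e:Lam}
|\Lambda_x[H]|\le C\int e^{-|t|^2/10}\max_{|\alpha|\le4}|\partial^\alpha H(t)|\,dt .
\end{equation}
With $u_j=t\cdot v_j(x)$, the variables $\xi_j(x,t)=e^{ia_ju_j}/\chi(u_j)-1$ are independent and centred, and $\Phi_{T(x)}(X(x))=\Lambda_x[\prod_j(1+\xi_j)]$. If $\mathsf e_l$ is the $l$-th elementary symmetric polynomial, we obtain the orthogonal decomposition
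\[
F=\sum_{l\ge0}F_l,\qquad F_l=\int_B\Lambda_x[\mathsf e_l(\xi)]\,dx.
\]
For $1\le n\le4$, Taylor's formula in $u_j$ and $\E a^8<\infty$ give
\begin{equation}\label{e:taylor}
\xi_j=\sum_{1\le m<n}\frac{(iu_j)^m}{m!}h_m(a_j)+\zeta_{n,j},\qquad\|\partial_t^\alpha\zeta_{n,j}\|_2\lesssim|v_j(x)|^n .
\end{equation}
Here $h_1(a)=a$, $h_2(a)=a^2-1$, $h_3$ is a cubic polynomial, and every term is centred.

\smallskip
{\it Step 2: the coefficients.} Let $\tau_k(x)=\Lambda_x[(it)^{\otimes k}]$. Write $\varphi_x(t)=\exp(-\frac12t^\top\Sigma(x)t+\mathcal R(t))$. Expanding $\log\chi$ to third order and using \eqref{e:eps}, we find
\[
|\mathcal R|\le C\kappa|t|^2,\qquad|\partial^\alpha\mathcal R|\lesssim|S(x)|+\epsilon(x)^3 .
\]
If we replace $\mathcal R$ by $0$ and $T(x)$ by $\infty$, then $\tau_k$ becomes $\Gamma_k$, by Fourier inversion. For small $\kappa$ the first replacement costs $O(|S|+\epsilon^3)$. The second costs $O(e^{-c/\epsilon^2})$. By \eqref{e:eps} and Proposition \ref{p:spec}(v),
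\begin{equation}\label{e:tau}
\int_B|\tau_k-\Gamma_k|^2=o(r\log r),\qquad 0\le k\le4.
\end{equation}
Since $\E F=\int_B\tau_0$ and $\Gamma_0\to1/(2\sqrt2)$ uniformly, the claim about the mean follows.

\smallskip
{\it Step 3: levels $1\le l\le4$.} Suppose that $\eta_j^1,\dots,\eta_j^l$ are centred functions of $a_j$, depending on $(x,t)$. Products over different sets of indices are orthogonal, so
\begin{equation}\label{e:fock}
\Big\|\sum_{j_1,\dots,j_l\text{ distinct}}\int_B\Lambda_x\Big[\prod_m\eta^m_{j_m}\Big]dx\Big\|_2^2\le l!\iint(\Lambda_x\otimes\overline\Lambda_y)\Big[\prod_m\sum_j\E\,\eta_j^m(x,t)\overline{\eta_j^m(y,s)}\Big].
\end{equation}
On the right we have added the tuples with repeated indices. This is allowed because each tuple contributes a squared norm in a tensor product.

Insert $\xi_j=iu_ja_j+\zeta_{2,j}$ in $F_l$. By \eqref{e:fock}, a term with $n$ factors $\zeta_2$ has second moment at most $C\iint A^n|K|^{l-n}$. As $A$ and $K$ are bounded, \eqref{e:small} shows that the term is negligible if $n\ge2$, or if $n=1$ and $l\ge3$.

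For $(l,n)=(2,1)$, expand $\zeta_2$ one order further. By \eqref{e:bessel} with $k=1$, the remainder, which contains $a_i\zeta_{3,j}$, has second moment at most $Cr\sum_j\int_B|v_j|^6=O(r^2)$. For $(l,n)=(1,1)$, expand two orders further. The remainder, which contains $\zeta_{4,j}$, has second moment at most $C\sum_j(\int_B|v_j|^4)^2\le C\iint A^2$. Both remainders are negligible.

What is left is a finite combination of sums
\[
\sum_{j_1,\dots,j_l\text{ distinct}}h_{m_1}(a_{j_1})\cdots h_{m_l}(a_{j_l})\int_B\tau_k\big(v_{j_1}^{\otimes m_1},\dots,v_{j_l}^{\otimes m_l}\big)dx,\qquad k=m_1+\dots+m_l,
\]
with $(m_1,\dots,m_l)$ one of $(1)$, $(2)$, $(3)$, $(1,1)$, $(1,2)$, $(1,1,1)$, $(1,1,1,1)$. By \eqref{e:bessel} and \eqref{e:tau}, replacing $\tau_k$ by $\Gamma_k$ causes a negligible error. The terms with odd $k$ then vanish. The terms $(2)$ and $(1,1)$ add up to $Q_2$, and $(1,1,1,1)$ gives $Q_4$.

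\smallskip
{\it Step 4: levels $l\ge5$.} Put $\gamma_j=\E\,\xi_j(x,t)\overline{\xi_j(y,s)}$ and $\mathcal T(\gamma)=\prod_j(1+\gamma_j)-\sum_{l\le4}\mathsf e_l(\gamma)$. By independence,
\begin{equation}\label{e:tail}
\Big\|\sum_{l\ge5}F_l\Big\|_2^2=\iint(\Lambda_x\otimes\overline\Lambda_y)[\mathcal T(\gamma)].
\end{equation}
Give $\mathbb C^W$ the norm $\|\gamma\|_*=|\sum\gamma_j|+|\gamma|$. From $|1+z|^2\le\exp(2\,\mathrm{Re}\,z+|z|^2)$ we get
\[
\Big|\prod_j(1+\gamma_j)\Big|\le\exp\Big(\Big|\sum\gamma_j\Big|+|\gamma|^2/2\Big).
\]
Cauchy's estimates therefore bound $\mathsf e_1,\dots,\mathsf e_4$ and their differentials on the unit ball, independently of $W$. Since $\mathcal T$ vanishes to order five at $0$, they also give
\begin{equation}\label{e:cauchy}
\|d^m\mathcal T(\gamma)\|\le C\|\gamma\|_*^{(5-m)_+}\exp\Big(\Big|\sum\gamma_j\Big|+|\gamma|^2\Big),\qquad m\le8 .
\end{equation}
Let $\mathfrak s=\max_{\alpha,\beta}\|\partial_t^\alpha\partial_s^\beta\gamma\|_*$. Using \eqref{e:taylor} with $n=1$ for $|\gamma|$, and with $n=2$ for $\sum\gamma_j$, we obtain $\mathfrak s\lesssim1$ and
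\[
\mathfrak s\lesssim|K|+A^{1/2}+Y(x,y,t)+Y(y,x,s),\qquad Y(x,y,t)=\sum_{|\alpha|\le4}\Big|\sum_j\partial_t^\alpha\E[a_j\zeta_{2,j}(x,t)]\,v_j(y)\Big|.
\]
The coefficient vectors in $Y$ have norm $\lesssim\epsilon(x)^{3/2}$. Interpolating in Proposition \ref{p:spec}(ii) gives $\int_BY^4dy\lesssim r^{1/2}\epsilon(x)^6$. As $Y\lesssim1$, it follows that $\iint Y^5\lesssim r^{3/2}$ for fixed $t$, where $Y$ is set to $0$ off the support of $w_{T(x)}$.

Suppose $|x-y|\ge R_0$. Since $\gamma_j=(t\cdot v_j(x))(s\cdot v_j(y))(1+O(\kappa))$, the exponent in \eqref{e:cauchy} is at most $C\kappa|t||s|$. We fix $\kappa$ so small that this is at most $(|t|^2+|s|^2)/20$. By the chain rule,
\[
|\partial_t^\alpha\partial_s^\beta\mathcal T(\gamma)|\lesssim\mathfrak s^5e^{(|t|^2+|s|^2)/20}.
\]
By \eqref{e:Lam}, these pairs contribute at most $C\iint(|K|^5+A^2)+Cr^{3/2}=o(r^2\log r)$ to \eqref{e:tail}.

Suppose $|x-y|<R_0$. Then $(\Lambda_x\otimes\overline\Lambda_y)[\prod(1+\gamma_j)]$ is the expectation in Lemma \ref{l:near}, and the terms $\mathsf e_l(\gamma)$ with $l\le4$ give $O(1)$. So these pairs contribute $O(r^2)$.
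\end{proof}

\begin{proposition}\label{p:poly}
One has $\Var(Q_2+Q_4)\sim\sigma_\lambda^2$ and $(Q_2+Q_4)/\sigma_\lambda\xrightarrow{law}\mathcal N(0,1)$.
\end{proposition}

\begin{proof}
{\it Step 1: the variance.} The variables $Q_2$ and $Q_4$ are orthogonal. The entries of $p$ with a repeated index have sum of squares at most $C\iint A|K|^2=o(r^2\log r)$. Let $\Gamma_k^\circ=\nabla^k\Psi_I(0)$. Since $\Gamma_4\to\Gamma_4^\circ$ uniformly, Proposition \ref{p:spec}(iii) gives
\[
\E Q_4^2=24|p|^2+o(r^2\log r)=\frac1{24}\iint\big\langle\Gamma_4^\circ,(K^\circ)^{\otimes4}\Gamma_4^\circ\big\rangle+o(r^2\log r).
\]
With $c_0=1/(2\sqrt2)$, a direct computation shows that
\begin{equation}\label{e:Psi}
\Psi_I(z)=c_0\,e^{-z_0^2/2}\Big(1+\frac{|z'|^2}4-\frac{|z'|^4}{64}+O(|z'|^6)\Big).
\end{equation}
Hence $\Gamma_4^\circ(e_\theta,e_\theta,\bar e_\theta,\bar e_\theta)=(\partial_0^2+2\partial_1^2)^2\Psi_I(0)=c_0(3-2-\frac32)=-c_0/2$.

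Expand the real part in $K^\circ$. The terms containing $e^{\pm2id}$ or $e^{\pm4id}$ contribute $O(r^2)$, by \eqref{e:d} and one radial integration by parts in polar coordinates about $y$. The other terms give
\[
\frac1{24}\cdot\frac4{\pi^2}\cdot\frac6{16}\cdot\frac1{32}\iint\frac{\one_{|x-y|\ge1}}{|x-y|^2}\sim\frac{2\pi^2r^2\log r}{512\pi^2}=\frac{r^2\log r}{256}.
\]

{\it Step 2: the limit law.} We use the invariance method of \cite{MOO,NPRe}. The dual of \eqref{e:bessel} reads
\[
\int_B\Big|\sum b_{j_1\dots j_k}v_{j_1}\otimes\dots\otimes v_{j_k}\Big|^2\le Cr|b|^2 .
\]
View $q$ or $p$ as a matrix, by splitting its indices into two nonempty groups. By Cauchy--Schwarz,
\begin{equation}\label{e:op}
\text{each such matrix has operator norm }O(r)=o(\sigma_\lambda).
\end{equation}

The polynomial $Q_2+Q_4$ is affine in each pair $(a_j,a_j^2-1)$. Replace these pairs, one at a time, by independent centred Gaussian pairs with the same covariance. At step $j$ the terms involving the $j$-th pair are $a_jY_j+(a_j^2-1)q_{jj}$, where $Y_j$ is multilinear of degree at most $3$ in the other variables. Put $\iota_j=\E Y_j^2+\Var(a^2)q_{jj}^2$. Then $\sum\iota_j\le C\sigma_\lambda^2$, and $\iota_j\le Cr^2$ by \eqref{e:op}. Hypercontractivity \cite[\S3]{MOO} gives $\E|Y_j|^3\le C\|Y_j\|_2^3$. By Taylor's formula, the characteristic function of $(Q_2+Q_4)/\sigma_\lambda$ at a fixed point changes in total by at most
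\[
C\sigma_\lambda^{-3}\sum_j\iota_j^{3/2}\le Cr/\sigma_\lambda\to0.
\]

After the replacement we have a sum of elements of the first, second and fourth Wiener chaoses. The kernels of the last two are $q-\operatorname{diag}q$ and, up to a negligible error, $p$. A nontrivial contraction of a kernel with itself has norm at most the corresponding operator norm times the norm of the kernel. By \eqref{e:op} this is $O(r\sigma_\lambda)=o(\sigma_\lambda^2)$. Pass to a subsequence along which the three normalised variances converge. By the Nualart--Peccati and Peccati--Tudor theorems \cite[Theorems 5.2.7 and 6.2.3]{NP}, multiple integrals of different orders with converging variances and vanishing contractions converge jointly to independent Gaussians. This proves the claim.
\end{proof}

\subsection{The proof}

{\it Proof of (1).} Take $T(x)=\kappa/\epsilon(x)$, and let $F$ be as in Proposition \ref{p:red}. By Propositions \ref{p:red} and \ref{p:poly}, it suffices to show that
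\begin{equation}\label{e:goal}
\|L-F\|_2=O(r).
\end{equation}

By Lemma \ref{l:cf}(b), $X(x)$ has a uniformly bounded density. By Bulinskaya's lemma \cite[Proposition 6.11]{AW}, almost surely $\phi$ and $\nabla\phi$ have no common zero in $B$. By Fubini, the nodal set almost surely meets $\partial B$ in a set of zero length. So the length of $\{\phi=u\}\cap B$ is continuous at $u=0$. The coarea formula and \eqref{e:Phi} then show that, for fixed $\lambda$,
\[
F^T:=\int_B\Phi_T(X(x))\,dx\longrightarrow L\quad\text{almost surely as }T\to\infty .
\]

Let $T\ge\sup_xT(x)$. For each power of two $\epsilon\in[r^{-1/6},1]$, put $\Omega_\epsilon=\{x\in B:\epsilon(x)=\epsilon\}$. Its area satisfies $|\Omega_\epsilon|\le Cr\epsilon^{-6}$ by \eqref{e:eps}. On $\Omega_\epsilon$ set $H(x)=(\Phi_T-\Phi_{\kappa/\epsilon})(X(x))$.

The function $w_T-w_{\kappa/\epsilon}$ is bounded and vanishes for $|t|\le\kappa/(2\epsilon)$. Let $x,y\in\Omega_\epsilon$ with $|x-y|\ge R_0$. Argue as in \eqref{e:two}, and apply Lemma \ref{l:cf}(b) to the vectors $(v_j(x),v_j(y))\in\R^6$, which have norm at most $2\epsilon$. This gives $|\E H(x)H(y)|\le Ce^{-c/\epsilon^2}$. For the other pairs we use Lemma \ref{l:near}. Thus
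\[
\Big\|\int_{\Omega_\epsilon}H\Big\|_2\le C|\Omega_\epsilon|^{1/2}+C|\Omega_\epsilon|e^{-c/\epsilon^2}\le Cr^{1/2}\epsilon^{-3}+Cr\epsilon^{-6}e^{-c/\epsilon^2}.
\]
Summing over $\epsilon\ge r^{-1/6}$ gives $\|F^T-F\|_2\le Cr$, uniformly in $T$. Fatou's lemma yields \eqref{e:goal}.

\medskip
{\it Proof of (2).} Let $g$ now denote the matrix of the metric at $x/\lambda$ in normal coordinates, and put $\Gamma^g=c_0\sqrt{\det g}\,\operatorname{diag}(-1,\frac12g^{-1})$. Green's formula for this metric gives
\[
\frac1{c_0}\int_B\Gamma^g(v_i,v_j)\,dx=\Big(\frac{\lambda_j^2}{\lambda^2}-1\Big)\int_B\psi_i\psi_j\sqrt{\det g}\,dx+\int_{\partial B}\psi_i\,\partial_n\psi_j\,ds_g .
\]
This matrix has Euclidean norm $O(r^2/\lambda+r)=O(r)$. So $|q-\tilde q|=O(r)$, where
\[
\tilde q_{ij}=\frac12\int_B\Pi(v_i,v_j)\,dx,\qquad\Pi=\Gamma_2-\Gamma^g .
\]
By \eqref{e:Psi}, $\Gamma_2^\circ=c_0\operatorname{diag}(-1,\frac12,\frac12)$, so $|\Pi|\le C\delta_\lambda$. Now \eqref{e:bessel} gives $|\tilde q|^2\le C\delta_\lambda^2r^3$. This proves the bound on $V_\lambda$, without using \eqref{H}.

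If there are no conjugate points, Keeler \cite[Theorems 1 and 3]{Ke} proved that $\sum_j\psi_j(x)\psi_j(y)-J_0(d(x,y))$ and each of its derivatives are $O(1/\log\lambda)$, uniformly for $d(x,y)\le\lambda\operatorname{inj}(\M)/2$. Hence
\begin{equation}\label{e:keeler}
\Sigma(x)=\operatorname{diag}(1,g)+O(1/\log\lambda),
\end{equation}
so $\delta_\lambda=O(1/\log\lambda+r^2/\lambda^2)$. The rest of (2) follows.

\medskip
{\it Proof of (3).} Let $\mathcal K\ne0$ be the curvature at $x_0$. Then $g=I+h+o(r^2/\lambda^2)$, where $h=-\frac{\mathcal K}{3\lambda^2}(|x|^2I-xx^\top)$. The error in \eqref{e:keeler} is also $o(r^2/\lambda^2)$. The heat equation for $\Psi_\Sigma$ gives
\[
\Gamma_2=\Gamma_2^\circ+\frac12\sum_{m,n=1}^2h_{mn}\,\partial_m\partial_n\nabla^2\Psi_I(0)+o(r^2/\lambda^2).
\]
Thus $\Pi=\lambda^{-2}\Pi_2+o(r^2/\lambda^2)$, where the entries of $\Pi_2$ are fixed quadratic forms in $x$. By \eqref{e:Psi},
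\[
\mathsf p(x,\theta):=\Pi_2(e_\theta,\bar e_\theta)=\frac{3c_0\lambda^2}8\big(2\theta^\top h\theta-\operatorname{tr}h\big)=\frac{c_0\mathcal K}8\big(2(x\cdot\theta)^2-|x|^2\big).
\]
In $|\tilde q|^2=\frac14\iint\operatorname{tr}(\Pi(x)K\Pi(y)K^\top)$, replace $K$ by $K^\circ$ using Proposition \ref{p:spec}(iii). Discard the oscillating terms by radial integration by parts, as before. We obtain
\[
\lambda^4|\tilde q|^2=\frac1{4\pi}\iint\frac{\mathsf p(x,\theta)\mathsf p(y,\theta)}{|x-y|}+o(r^7)=\frac1{4\pi}\int\Big(\int_{\ell\cap B}\mathsf p(x,\theta_\ell)\,d\mathcal H^1(x)\Big)^2d\ell+o(r^7).
\]
Here $d\ell$ is the invariant measure on lines and $\theta_\ell$ is the direction of $\ell$. By scaling, the last integral is a constant times $r^7$. The constant is positive, as lines close to the origin show. Finally, \eqref{H} implies $\Var(a^2)>0$, so $V_\lambda\asymp|q|^2\asymp r^7/\lambda^4$. In this range $r^7/\lambda^4\gg r^2\log r$. \qed

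\section{Proof of the technical estimates}\label{s:tech}

\subsection{Spectral windows}

Let $P=\sqrt{-\Delta_g}$. For a bounded, rapidly decreasing function $h$, put $h^\lambda(\tau)=h(\tau-\lambda)+h(-\tau-\lambda)$ and
\[
k_h(x,y)=\sum_{j\ge0}h^\lambda(\lambda_j)\psi_j(x)\psi_j(y),\qquad K_h(x,y)=\sum_{j\ge0}h^\lambda(\lambda_j)v_j(x)v_j(y)^\top .
\]
Kernels are regarded as operators on $L^2(B')$. Let $t_*=\min(1,\operatorname{inj}(\M)/2)$. Fix a Schwartz function $\rho\ge0$, positive on $[0,1]$, with $\int\rho=1$ and $\operatorname{supp}\widehat\rho\subset(-t_*,t_*)$. Put $\rho_\varsigma(\tau)=\varsigma\rho(\varsigma\tau)$.

\begin{lemma}\label{l:smooth}
Let $\varsigma\in\{1,r/\lambda\}$. Each entry of $K_{\rho_\varsigma}$ has operator norm $O(r)$, and each pointwise product of three entries has operator norm $O(\log r)$. Moreover, uniformly on $B'\times B'$, the difference $k_\rho-J_0(|x-y|)$ tends to $0$ with all its derivatives, and
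\[
|K_\rho-K^\circ|\le o(1)(1+|x-y|)^{-1/2}+C(1+|x-y|)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $m$ be an even Schwartz function with $\operatorname{supp}\widehat m\subset(-t_*,t_*)$. By the Hadamard parametrix for $\cos(tP)$ \cite[Chapters 2--3]{So14}, the kernel of $m(P)$ at two points at distance $\mathsf d<t_*$ is
\[
\frac1{2\pi}\sum_{\nu=0}^N\alpha_\nu\int_0^\infty\Big[\Big(-\frac1{2\tau}\partial_\tau\Big)^\nu m\Big](\tau)\,J_0(\tau\mathsf d)\,\tau\,d\tau+O_{C^n}(\|\widehat m\|_{L^1}).
\]
Here the $\alpha_\nu$ are smooth functions of the two points, $\alpha_0=1$ on the diagonal, and $N$ is large in terms of $n$.

Take $m=\rho_\varsigma^\lambda$, multiply by $2\pi/\lambda$, and rescale. The terms with $\nu\ge1$ and the remainder are $O(1/\lambda)$. Since $\varsigma\lambda\ge r$, the frequencies with $|\tau-\lambda|\ge\lambda/4$ contribute $O(1/r)$. So, with any fixed number of derivatives,
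\begin{equation}\label{e:had}
k_{\rho_\varsigma}(x,y)=\alpha_0\int_{3/4}^{5/4}J_0(\mu d(x,y))\,\lambda\rho_\varsigma(\lambda(\mu-1))\,\mu\,d\mu+O(1/r).
\end{equation}
For $y\ge\frac12$ one has $J_0(y)=\mathrm{Re}(e^{iy}b(y))$, where $b$ is a classical symbol with leading term $\sqrt{2/(\pi y)}\,e^{-i\pi/4}$. For $\varsigma=1$ the measure in \eqref{e:had} concentrates on $|\mu-1|=O(1/\lambda)$, while $d=o(\lambda)$. Together with \eqref{e:d}, this gives the last two assertions.

For the operator norms, the error terms and the region $|x-y|\le1$ are handled by Schur's test. Split the rest smoothly into dyadic pieces $|x-y|\asymp\ell$, with $1\le\ell\le Cr$. For a product of $k\in\{1,3\}$ entries, each piece is a superposition, of bounded total mass, of kernels
\[
\ell^{-k/2}e^{i\mu d(x,y)}b(x,y),\qquad\tfrac14\le|\mu|\le4,\qquad|\partial^\alpha b|\le C_\alpha\ell^{-|\alpha|}.
\]
The lower bound on $|\mu|$ holds because $|\pm\mu_1\pm\mu_2\pm\mu_3|\ge\frac14$ on $[\frac34,\frac54]^3$.

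Localise to pairs of discs of radius $c\ell$ and rescale by $\ell$. By \eqref{e:d}, the phase has a nonvanishing mixed second derivative in the direction orthogonal to the line joining the centres. Apply H\"ormander's $L^2$ estimate \cite[Theorem 2.1.1]{So17} in that direction, with the other variables frozen. This gains $\ell^{-1/2}$ over the trivial bound, so the piece has norm $O(\ell^{(3-k)/2})$. Summing over $\ell$ finishes the proof.
\end{proof}

The next lemma is the only place where the hypothesis on $x_0$ is used. It adapts the argument of \cite{SZ,CH18} to the trace norm $\|\cdot\|_{\rm tr}$. For fixed $n$, define the seminorm
\[
[h]=\limsup_{\lambda\to\infty}\ \max_{|\alpha|,|\beta|\le n}\Big(\sup_{B'\times B'}|\partial_x^\alpha\partial_y^\beta k_h|+r^{-2}\|\partial_x^\alpha\partial_y^\beta k_h\|_{\rm tr}\Big).
\]

\begin{lemma}[\bf Local Weyl law in trace norm]\label{l:trace}
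For every interval $J\subset[0,1]$, $\ [\one_J-|J|\rho]=0$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be a classical pseudodifferential operator of order $0$ with principal symbol $\mathsf q$. The standard cluster bound (\cite{SZ}, \cite[\S5.2]{So14}), applied to $\partial^\alpha\mathcal Q(1+P)^{-|\alpha|}$, reads
\begin{equation}\label{e:cluster}
\sum_{\lambda_j\in[\tau,\tau+1]}|\partial^\alpha\mathcal Qf_j(z)|^2\le(1+\tau)^{2|\alpha|}\Big(C\tau\int_{S^*_z\M}|\mathsf q|^2+C_{\mathcal Q}\Big),
\end{equation}
with $C$ independent of $\mathcal Q$. For a kernel $\sum_jF_j(x)G_j(y)$, both the supremum and $r^{-2}\|\cdot\|_{\rm tr}$ are at most
\begin{equation}\label{e:cs}
C\sup_x\Big(\sum|F_j(x)|^2\Big)^{1/2}\sup_y\Big(\sum|G_j(y)|^2\Big)^{1/2}.
\end{equation}
Hence $[h]\le C[H]$ whenever $|h|\le H$. By \eqref{e:cluster} with $\mathcal Q=\mathrm{Id}$, we also have
\begin{equation}\label{e:amalgam}
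[h]\le C\sum_{m\in\mathbb Z}\sup_{[m,m+1]}|h|.
\end{equation}

Suppose first that $\widehat h\in C_c^\infty(\R\setminus\{0\})$. The unit covectors at $x_0$ whose geodesic is at $x_0$ at some time in $\pm\operatorname{supp}\widehat h$ form a compact null set. Given $\varepsilon>0$, choose $\mathcal Q$ microlocally equal to the identity near this set, with $\int_{S^*_{x_0}\M}|\mathsf q|^2<\varepsilon^2$. By propagation of singularities, the kernel of $(\mathrm{Id}-\mathcal Q)e^{itP}$ is smooth near $\operatorname{supp}\widehat h\times\{(x_0,x_0)\}$. So the kernel of $(\mathrm{Id}-\mathcal Q)h^\lambda(P)$ is $O(\lambda^{-\infty})$ in $C^\infty$ on a fixed neighbourhood of $(x_0,x_0)$, and does not contribute to $[h]$. The kernel of $\mathcal Qh^\lambda(P)$ contributes at most $C_h\varepsilon$, by \eqref{e:cluster}, \eqref{e:cs} and $r=o(\lambda)$. Thus $[h]=0$.

Such functions are dense, for the norm $\|h\|_{L^1}+\|h'\|_{L^1}$, among Schwartz functions of integral zero. This norm controls the right side of \eqref{e:amalgam}. Therefore $[h-(\int h)\rho]=0$ for every Schwartz function $h$, and in particular $[h]\le C|\int h|$.

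Finally, choose $h,H\in C_c^\infty$ with $|\one_J-h|\le H$ and $\int H\le\varepsilon$. Then
\[
[\one_J-|J|\rho]\le C[H]+\Big|\int h-|J|\Big|\,[\rho]\le C\varepsilon .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:spec}}

{\it Point (i).} The first limit follows from Lemmas \ref{l:smooth} and \ref{l:trace}. If $\lambda_j-\lambda\in J$, then $|\partial^\alpha\psi_j(x)|^2\le\partial_x^\alpha\partial_y^\alpha k_{\one_J}(x,x)\le C|J|+o(1)$. Fine partitions of $[0,1]$ give the second limit.

\medskip
{\it Point (ii).} Since $\one_{[0,1]}\le C\rho$, we have $0\le K\le CK_\rho$ as operators. So Lemma \ref{l:smooth} gives the $L^2$ bound. Sogge's theorem \cite{So88} states that $\|f\|_{L^6(\M)}\le C(1+m)^{1/6}\|f\|_{L^2(\M)}$ if $f$ has frequencies in $[m,m+1]$. As $\nabla(1+P)^{-1}$ is bounded on $L^6$, rescaling gives
\begin{equation}\label{e:sogge}
\Big\|\sum_{\lambda_i\in[m,m+1]}b_iv_i\Big\|_{L^6(B')}\le C(1+m/\lambda)^2|b|.
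\end{equation}
The $L^6$ bound is the case $m=\lambda$.

\medskip
{\it Point (iii).} Let $E$ be the $(m,n)$ entry of $K_{\one_J}-|J|K_\rho$. Its multiplier is bounded in modulus by $C\rho$. Expand the pointwise power $E^k$ in eigenfunctions and apply Cauchy--Schwarz. For $F,F'\in L^2(B')$ this gives
\[
|\langle F,E^kF'\rangle|^2\le C\,\langle F,(K_\rho^{mm})^kF\rangle\,\langle F',(K_\rho^{nn})^kF'\rangle .
\]
By Lemma \ref{l:smooth}, $\|E\|_{\rm op}=O(r)$ and $\|E^3\|_{\rm op}=O(\log r)$. By Lemma \ref{l:trace}, $\|E\|_{\rm tr}=o(r^2)$. Therefore
\begin{equation}\label{e:E}
\int_{B'\times B'}E^2\le\|E\|_{\rm tr}\|E\|_{\rm op}=o(r^3),\qquad\int_{B'\times B'}E^4\le\|E\|_{\rm tr}\|E^3\|_{\rm op}=o(r^2\log r).
\end{equation}
Take $J=[0,1]$ and use the last bound in Lemma \ref{l:smooth}.

\medskip
{\it Point (iv).} Partition $[0,1]$ into $N$ intervals $J$ of equal length, and write $i\in J$ if $\lambda_i-\lambda\in J$. Then
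\[
\iint|K_{\one_J}|^2|K_{\one_{J'}}|^2=\sum_{i,i'\in J}\ \sum_{j,j'\in J'}\Big(\int_B(v_i\cdot v_{i'})(v_j\cdot v_{j'})\Big)^2 .
\]
By \eqref{e:E}, the left side is at most $(CN^{-4}+o(1))r^2\log r$. Keep only the terms with $i=i'$ and $j=j'$, and sum over $J,J'$. This gives $\iint A^2\le(CN^{-2}+o(1))r^2\log r$, and $N$ is arbitrary. In the same way,
\[
\int_{B'\times B'}A\le\sum_J\int_{B'\times B'}|K_{\one_J}|^2\le(C/N+o(1))\,r^3,
\]
so that
\begin{equation}\label{e:mass}
\sum_j\|v_j\|^4_{L^2(B')}=o(r^3).
\end{equation}

\medskip
{\it Point (v).} We use a local reproducing formula, as in \cite{So16}. Let $\varsigma=r/\lambda$ and $\varrho_i=\varsigma^{-1}\rho_\varsigma^\lambda(\lambda_i)$. Then $0\le\varrho_i\le C$ for all $i\ge0$, and $\varrho_j\ge c$ for $j\in W$. Let $G_{ij}$ be the integral of $f_if_j$ over the geodesic ball of radius $3\varsigma$ about $x_0$. The matrix $(G_{ij})_{i,j\ge0}$ is an orthogonal projection. By finite propagation speed, the kernel of $\rho_\varsigma^\lambda(P)$ vanishes at distances greater than $\varsigma$. Hence
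\begin{equation}\label{e:rep}
v_j=\varrho_j^{-1}\sum_{i\ge0}\varrho_iG_{ij}v_i\quad\text{on }B,\qquad j\in W.
\end{equation}
Put $n_j=G_{jj}/\varsigma\le Cr^{-1}\|v_j\|^2_{L^2(B')}$. By (i) and \eqref{e:mass}, $\sum n_j=O(r)$ and $\sum n_j^2=o(r)$. By (ii), the block $(G_{jl})_{j,l\in W}$ has operator norm $O(\varsigma)$. In particular $n_j\le C$.

Split \eqref{e:rep} into unit frequency intervals, and apply \eqref{e:sogge} and Cauchy--Schwarz. This gives
\[
\|v_j\|^2_{L^6(B)}\le C\varsigma^{-1}\sum_{i\ge0}G_{ij}^2=Cn_j .
\]
So $\sum_j\int_B|v_j|^6\le C\sum n_j^3=O(r)$.

Now fix components $m_1,m_2,m_3$ and a unit vector $F\in L^2(B)$. By \eqref{e:rep},
\[
\int_BF\,S^{m_1m_2m_3}=\sum_{i_1,i_2,i_3\ge0}\Big(\int_BF\prod_{k=1}^3\varrho_{i_k}v_{i_k}^{m_k}\Big)\Big(\sum_{j\in W}\varrho_j^{-3}G_{i_1j}G_{i_2j}G_{i_3j}\Big).
\]
By Lemma \ref{l:smooth}, the first array has squared norm at most $C\varsigma^{-3}\langle F,(\prod_kK_{\rho_\varsigma}^{m_km_k})F\rangle\le C\varsigma^{-3}\log r$. Since $(G_{ij})$ is a projection and $2|G_{jl}|\le G_{jj}+G_{ll}$, the second has squared norm at most
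\[
C\sum_{j,l\in W}|G_{jl}|^3\le C\sum_{j\in W}G_{jj}\sum_{l\in W}G_{jl}^2\le C\varsigma\sum_{j\in W}G_{jj}^2=C\varsigma^3\sum_jn_j^2 .
\]
Thus $\int_B|S|^2\le C\log r\sum n_j^2=o(r\log r)$. \qed

\subsection{Proof of Lemma \ref{l:cf}}

(a) The bound on $M$ follows from $|\chi|^2\le e^{-(1-|\chi|^2)}$. Next,
\[
|\chi'(y)|=|\E\,a(e^{iya}-\chi(y))|\le(1-|\chi(y)|^2)^{1/2}.
\]
Apply Leibniz's rule to $\varphi$. After summation over its index, a factor differentiated once contributes at most $\sqrt D$, and a factor differentiated more than once contributes at most $C$. The remaining factors have product at most $M^2$. So the derivatives are bounded by $C(1+D)^4M^2\le CM$.

If $a'$ is an independent copy of $a$, then $D(u)=2\sum_j\E\sin^2(u_j(a-a')/2)$. Subadditivity of $\sqrt D$ follows from that of $|\sin|$ and Minkowski's inequality. The lower bound on $D$ holds by the choice of $\kappa_0$.

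\medskip
(b) We follow the method of Ball \cite{Ba} and Rudelson--Vershynin \cite{RV}. Since $\chi$ is uniformly continuous, \eqref{H} forces $\chi\to0$ at infinity. Hence $1-|\chi(y)|^2\ge c\min(y^2,1)$, and $\int|\chi|^m\le Cm^{-1/2}$ for $m\ge p$.

Distribute the indices independently and uniformly among nine groups. For each group, $\sum w_jw_j^\top$ has mean at least $c_1I/9$ and variance at most $\sum|w_j|^4\le C\epsilon^2$. So there is a partition in which every group has $\sum w_jw_j^\top\ge c_1I/18$. Any eight indices miss one group, so
\[
M(u)^{1/2}\le\sum_{\text{groups}}\ \prod_{j\in\text{group}}|\chi(u_j)|^{1/4}.
\]
Fix a group and discard the zero vectors. After a linear change of variables of bounded distortion, we may assume $\sum w_jw_j^\top=I$. The geometric Brascamp--Lieb inequality \cite{Ba} states that, for $F_j\ge0$,
\[
\int_{\R^n}\prod_jF_j(t\cdot w_j/|w_j|)^{|w_j|^2}dt\le\prod_j\Big(\int_\R F_j\Big)^{|w_j|^2}.
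\]
Take $F_j(y)=|\chi(|w_j|y+b_j)|^{1/(4|w_j|^2)}$, whose integral is at most $C$. Since $\sum|w_j|^2=n$, we get $\int M(U(t)+b)^{1/2}dt\le C$. As $M\le1$, the first bound follows.

Finally, $D(U(t))\ge c\sum_j\min((t\cdot w_j)^2,1)\ge c\min(|t|^2,\epsilon^{-2})$. So $M(U(t))\le Ce^{-cR^2}M(U(t))^{1/2}$ for $|t|\ge R$, which gives the second bound. \qed

\section{Proof of Theorem \ref{t:signs}}\label{s:signs}

Fix $\eta'\in(4/9,\eta)$. Let $T_0\asymp r^{\eta'}$ be a power of $4$, and put $T_1=T_0^{3/2}$. By \eqref{e:sup} and interior elliptic estimates, for every $\alpha$,
\begin{equation}\label{e:deloc}
\max_{j\in W}\sup_{B'}|\partial^\alpha\psi_j|=o(1/T_0).
\end{equation}
In particular the constant function $T_0$ is admissible. Let $F=\int_B\Phi_{T_0}(X)$ and $m_\lambda=\E F$. Propositions \ref{p:red} and \ref{p:poly} do not use \eqref{H}, so it suffices to prove that $(L-F)/r$ is bounded in probability.

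Now $\varphi_x(t)$ need not be small for large $t$. We show that it is small on average in $x$, by a subadditivity argument in the spirit of Hal\'asz \cite{Ha}. For $T\ge T_0$ and $t'\in\R^2$, put
\[
E_T(t')=\{t_0:|t_0|\le2T,\ |(t_0,t')|\ge T_0/2\}.
\]

\begin{lemma}\label{l:halasz}
Let $\square,\square'\subset B'$ be unit squares. Uniformly in $t',s'\in\R^2$ and $b\in\R^W$,
\[
\int_\square\int_{E_T(t')}M(U(x,t)+b)\,dt_0\,dx\le CT\,T_0^{-3}.
\]
If the distance between the squares exceeds a large constant, then
\[
\int_{\square\times\square'}\int_{E_T(t')\times E_T(s')}M(U(x,t)+U(y,s))\,dt_0\,ds_0\,dx\,dy\le CT^2T_0^{-6}.
\]
\end{lemma}

\begin{proof}
Cover $E_T(t')$ by $O(T/T_0)$ intervals of length $T_0/4$ that meet it. On each interval, $\tau\le|t|\le2\tau$ for some $\tau\ge T_0/4$. Tile $\square$ by squares of side comparable to $c_2T_0/\tau$, with $c_2$ small. Call the product of such a square with the interval a box.

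Take two points of a box, with differences $\Delta x$ and $\Delta t_0$, and let $\Delta U$ be the difference of the values of $U$. By \eqref{e:deloc}, all entries of $\Delta U$ are $o(1)$. Put $\mathsf n^2=|\Delta t_0|^2+\tau^2|\Delta x|^2$. Taylor's formula and Proposition \ref{p:spec}(i) give
\[
|\Delta U|=\Big(\int_{S^1}\big|\Delta t_0+i(\Delta x\cdot\theta)(t_0+i\sqrt2\,t'\cdot\theta)\big|^2\frac{d\theta}{2\pi}\Big)^{1/2}+(o(1)+O(c_2))\,\mathsf n .
\]
For $t\ne0$, the integrand vanishes identically only if $\Delta x=0$ and $\Delta t_0=0$. By homogeneity and compactness, $|\Delta U|\ge c\,\mathsf n$ if $c_2$ is small.

Let one of the two points minimise $D(U+b)$ on the closed box. By Lemma \ref{l:cf}(a), at the other point
\[
2\sqrt{D(U+b)}\ge\sqrt{D(\Delta U)}\ge c\,\mathsf n .
\]
So the integral of $M(U+b)$ over the box is $O(\tau^{-2})$. The volume of the box is comparable to $T_0^3\tau^{-2}$, so the average is $O(T_0^{-3})$. This proves the first bound.

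For distant squares, Proposition \ref{p:spec}(i) and the decay of $J_0$ show that the increments of $U(x,t)$ and of $U(y,s)$ are almost orthogonal. The same argument on a product of two boxes gives the average $O(T_0^{-6})$.
\end{proof}

{\it Step 1: intermediate frequencies.} Suppose that $H(x)=Z(x)\int k(t)e^{it\cdot X(x)}dt$, where $Z$ is a fixed polynomial of degree at most $4$ in derivatives of $\phi$, and
\[
|k(t)|\le\varpi(t')\,\one_{E_T(t')}(t_0),\qquad\|\varpi\|_{L^1}\le CT^{-1/2}.
\]
Bound $\E H(x)\overline{H(y)}$ by Lemma \ref{l:cf}(a), as in \eqref{e:two}. Then apply the first part of Lemma \ref{l:halasz} to nearby squares and the second to distant ones. This gives
\begin{equation}\label{e:mid}
\Big\|\int_BH\Big\|_2\le CT^{1/2}\big(rT_0^{-3/2}+r^2T_0^{-3}\big).
\end{equation}

Let $L_T=\int_B\vartheta_T(\phi)|\nabla\phi|$. The difference $L_{T_0}-F$ has the above form with $T=T_0$, because $G\in H^{3/2}$ implies $\int_{|t'|\ge T_0/2}|\widehat G|\le CT_0^{-1/2}$.

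For $L_{2T}-L_T$ we integrate by parts, as Angst and Poly \cite{AP} do for nodal volumes. Let $\Xi$ be the odd Schwartz function with $\Xi'(y)=2\vartheta(2y)-\vartheta(y)$. Its Fourier transform is supported in $\frac12\le|t_0|\le2$. On $\R^2$ put $N(z)=z/\sqrt{1+|z|^2}$ and $n(z)=|z|-z\cdot N(z)$. With $z=\sqrt T\,\nabla\phi$,
\[
L_{2T}-L_T=\sqrt T\int_B\Big(\Xi'(T\phi)\,n(z)-\Xi(T\phi)\sum_{k,l}(\partial_kN_l)(z)\,\partial_k\partial_l\phi\Big)dx+O\Big(\int_{\partial B}|\Xi(T\phi)|\Big).
\]
The functions $\partial_kN_l$ are symbols of order $-1$, and $n$ is such a symbol plus a compactly supported $H^{3/2}$ function. So their Fourier transforms are integrable, and \eqref{e:mid} applies to both terms of the integral over $B$.

Since $\Xi(0)=0$, the sum of $|\Xi(Ty)|$ over dyadic $T$ is bounded uniformly in $y$. Summing over dyadic $T\in[T_0,T_1)$, we obtain
\begin{equation}\label{e:LT1}
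\|L_{T_1}-F\|_2\le C\big(r+rT_0^{-3/4}+r^2T_0^{-9/4}\big)=O(r).
\end{equation}

\medskip
{\it Step 2: small ball estimates.} From now on $T=T_1$. Esseen's inequality \cite{Es} bounds the probability that $Y\in\R^n$ lies in a box with half-sides $\delta_i$ by $C_n\prod\delta_i\int_{|t_i|\le1/\delta_i}|\E e^{it\cdot Y}|\,dt$. With Lemma \ref{l:cf}(a) it gives $\P(|\phi(x)-u|\le1/T_0)\le C/T_0$. Using also Lemma \ref{l:halasz} for $|t|\ge T_0/2$, we get, for $u\in\R$ and $\delta\ge T^{-1/2}$,
\begin{equation}\label{e:ball}
\int_{B_{r+1}}\P\big(|\phi(x)-u|\le T^{-1},\ |\nabla\phi(x)|\le\delta\big)\,dx\le\frac{Cr^2\delta^2}T\big(1+\delta^{-2}T\,T_0^{-3}\big)\le\frac{Cr^2\delta^2}T .
\end{equation}

Let $R=r^\nu$, with $\nu>0$ so small that $R^3r^2T^{-3/2}\le r$ and $R^4\le T_0$. This is possible because $T^{3/2}=T_0^{9/4}$ and $\eta'>4/9$. Fix $k\ge2$ with $r^2R^{4-k}\to0$. Let $\mathcal E$ be the event that $\|\phi\|_{C^{k+1}(B_{r+2})}\le R$ and
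\[
\max_{1\le l\le k}|\partial_i^l\phi(x)|\ge1/R\qquad\text{for all }x\in B_{r+1},\ i=1,2.
\]

We claim that $\P(\mathcal E)\to1$. All moments of all derivatives of $\phi$ at a point are bounded. So Sobolev's inequality on unit squares and a union bound take care of the first condition. The vector $(\partial_i^l\phi(x))_{1\le l\le k}$ is uniformly nondegenerate, by Proposition \ref{p:spec}(i) and the linear independence of the powers of $\cos\theta$. By Esseen's inequality and \eqref{e:deloc}, it lies in $[-2/R,2/R]^k$ with probability $O(R^{-k})$. A union bound over a grid of mesh $cR^{-2}$ proves the claim.

On $\mathcal E$, consider a square of side $T^{-1/2}=o(R^{-2})$ that meets $B$. For each $i$, some $\partial_i^l\phi$ with $1\le l\le k$ has no zero on it. Hence each level set of $\phi$ in the square is contained in countably many smooth curves. By Rolle's theorem it meets each horizontal or vertical line at most $k$ times. So its length is at most $2kT^{-1/2}$.

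\medskip
{\it Step 3: removing the smoothing.} Let $\mathbf N=\big(1-\omega(\sqrt T|\nabla\phi|/2)\big)\nabla\phi/|\nabla\phi|$. Write the length of $\{\phi=u\}\cap B$ as $\ell_1(u)+\ell_2(u)$, where $\ell_1$ and $\ell_2$ are the integrals of $|\mathbf N|$ and $1-|\mathbf N|$ over this set. By the coarea formula,
\[
L_T-L=\sum_{i=1,2}\Big(\int\vartheta_T(u)\ell_i(u)\,du-\ell_i(0)\Big).
\]

Tile the plane by squares of side $T^{-1/2}$. On $\mathcal E$, a square that contributes to $\ell_2(u)$ lies in $\{|\phi-u|\le CR/T,\ |\nabla\phi|\le CRT^{-1/2}\}$. It contributes at most $2k\sqrt T$ times its area. By \eqref{e:ball}, uniformly in $u$,
\[
\E[\one_{\mathcal E}\,\ell_2(u)]\le CR^3r^2T^{-3/2}\le Cr.
\]

For $\ell_1$, let $\Theta(y)=\int_{-\infty}^y\vartheta-\one_{y>0}$. This function is odd away from $0$ and rapidly decreasing, so it has a rapidly decreasing Lipschitz primitive $\Theta_1$. Put $\mathbf N_1=(\dv\mathbf N)\nabla\phi/|\nabla\phi|^2$. Both $\mathbf N$ and $\mathbf N_1$ vanish where $|\nabla\phi|\le T^{-1/2}$. Two applications of the divergence theorem give
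\begin{align*}
\int\vartheta_T\,\ell_1-\ell_1(0)&=-\int_B\Theta(T\phi)\dv\mathbf N+O(r)\\
&=\frac1T\int_B\Theta_1(T\phi)\dv\mathbf N_1+O\Big(r+\frac1T\int_{\partial B}|\Theta_1(T\phi)|\,|\mathbf N_1|\Big).
\end{align*}
On $\mathcal E$ we have $|\mathbf N_1|\le CRT$ and $|\dv\mathbf N_1|\le CR^2|\nabla\phi|^{-3}$. Since $\E|\Theta_1(T\phi(x))|\le C/T_0$, the error term has expectation $O(r)$ on $\mathcal E$. For the integral over $B$, sum \eqref{e:ball} over $u\in T^{-1}\mathbb Z$, against the decay of $\Theta_1$, and over dyadic $\delta\ge T^{-1/2}$. The expected modulus of that term on $\mathcal E$ is at most
\[
\frac{CR^2}T\sum_\delta\delta^{-3}\,\frac{r^2\delta^2}T\le CR^2r^2T^{-3/2}\le Cr.
\]
Hence $\E[\one_{\mathcal E}|L-L_{T_1}|]=O(r)$. Together with \eqref{e:LT1} and $\P(\mathcal E)\to1$, this proves Theorem \ref{t:signs}. \qed

\begin{thebibliography}{99}\small
\bibitem{AN} A. Aguirre, H. H. Nguyen. Central limit theorem for real zeros of random Weyl polynomials with general coefficients. arXiv:2609.06754.
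\bibitem{APP} J. Angst, V.-H. Pham, G. Poly. Universality of the nodal length of bivariate random trigonometric polynomials. {\it Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{AP} J. Angst, G. Poly. On the absolute continuity of random nodal volumes. {\it Ann. Probab.} 48 (2020).
\bibitem{AW} J.-M. Aza\"is, M. Wschebor. {\it Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{Ba} K. Ball. Volumes of sections of cubes and related problems. {\it Lecture Notes in Math.} 1376 (1989).
\bibitem{BCP} V. Bally, L. Caramellino, G. Poly. Non universality for the variance of the number of real roots of random trigonometric polynomials. arXiv:1711.03316.
\bibitem{Be} M. V. Berry. Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature. {\it J. Phys. A} 35 (2002).
\bibitem{CH18} Y. Canzani, B. Hanin. $C^\infty$ scaling asymptotics for the spectral projector of the Laplacian. {\it J. Geom. Anal.} 28 (2018).
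\bibitem{CH20} Y. Canzani, B. Hanin. Local universality for zeros and critical points of monochromatic random waves. {\it Comm. Math. Phys.} 378 (2020).
\bibitem{DNPR} G. Dierickx, I. Nourdin, G. Peccati, M. Rossi. Small scale CLTs for the nodal length of monochromatic waves. arXiv:2005.06577.
\bibitem{DNN} Y. Do, H. H. Nguyen, O. Nguyen. Random trigonometric polynomials: universality and non-universality of the variance for the number of real roots. arXiv:1912.11901.
\bibitem{Es} C.-G. Esseen. On the Kolmogorov--Rogozin inequality for the concentration function. {\it Z. Wahrsch. Verw. Gebiete} 5 (1966).
\bibitem{GPS} L. Gass, G. Peccati, M. Stecconi. Scars in random waves and the FGF 1/2 universality class. arXiv:2606.07842.
\bibitem{Ha} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. {\it Period. Math. Hungar.} 8 (1977).
\bibitem{IS} H. Iwaniec, P. Sarnak. $L^\infty$ norms of eigenfunctions of arithmetic surfaces. {\it Ann. of Math.} 141 (1995).
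\bibitem{KSW} Z. Kabluchko, A. Sartori, I. Wigman. Expected nodal volume for non-Gaussian random band-limited functions. arXiv:2102.11689.
\bibitem{Ke} B. Keeler. A logarithmic improvement in the two-point Weyl law for manifolds without conjugate points. {\it Ann. Inst. Fourier}; arXiv:1905.05136.
\bibitem{MOO} E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. {\it Ann. of Math.} 171 (2010).
\bibitem{NP} I. Nourdin, G. Peccati. {\it Normal Approximations with Malliavin Calculus}. Cambridge, 2012.
\bibitem{NPRe} I. Nourdin, G. Peccati, G. Reinert. Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos. {\it Ann. Probab.} 38 (2010).
\bibitem{NPR} I. Nourdin, G. Peccati, M. Rossi. Nodal statistics of planar random waves. {\it Comm. Math. Phys.} 369 (2019).
\bibitem{RV} M. Rudelson, R. Vershynin. Small ball probabilities for linear images of high dimensional distributions. arXiv:1402.4492.
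\bibitem{So88} C. D. Sogge. Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds. {\it J. Funct. Anal.} 77 (1988).
\bibitem{So14} C. D. Sogge. {\it Hangzhou Lectures on Eigenfunctions of the Laplacian}. Princeton, 2014.
\bibitem{So16} C. D. Sogge. Localized $L^p$-estimates of eigenfunctions: a note on an article of Hezari and Rivi\`ere. arXiv:1503.07238.
\bibitem{So17} C. D. Sogge. {\it Fourier Integrals in Classical Analysis}, 2nd ed. Cambridge, 2017.
\bibitem{SZ} C. D. Sogge, S. Zelditch. Riemannian manifolds with maximal eigenfunction growth. {\it Duke Math. J.} 114 (2002).
\bibitem{ST25} M. Stecconi, A. P. Todino. New chaos decomposition of Gaussian nodal volumes. arXiv:2505.22350.
\bibitem{ST26} M. Stecconi, A. P. Todino. Statistics on Yau's conjecture: variance asymptotics. arXiv:2607.09946.
\bibitem{To} A. P. Todino. Nodal lengths in shrinking domains for random eigenfunctions on $\mathbb S^2$. arXiv:1807.11787.
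\end{thebibliography}

\end{document}
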